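\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Question}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Finiteness of minimal fibrations]{Finiteness theorems for minimal fibrations of hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

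\begin{abstract}
It is conjectured that no closed hyperbolic three-manifold is fibered by minimal surfaces. The known obstructions come from short geodesics. We find an obstruction that needs none. Fix the genus and a lower bound for the systole of a single fiber. With finitely many exceptions, a minimal fibration forces the adjoint twisted Alexander polynomial of the monodromy to have a factor with real coefficients. With no algebraic hypothesis, the fibers have only finitely many possible areas. For monodromies that descend to a torus with one cone point or to a sphere with four, we prove the conjecture with finitely many exceptions and no further hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivating questions}
Let $S$ be a closed oriented surface of genus $g\ge2$. We use the following notation.
\begin{enumerate}
\item $\M_\psi$ is the hyperbolic mapping torus of a pseudo-Anosov class $\psi\in\Mod(S)$, and $\M_\infty\cong S\times\R$ is its infinite cyclic cover.
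\item $\rho_\psi:\pi_1(S)\to\PSL(2,\C)$ is the holonomy of $\M_\infty$, and $\g=\mathfrak{sl}(2,\C)$.
\item The \emph{systole} of a surface is the length of its shortest essential loop in the induced metric.
\end{enumerate}
A \emph{minimal fibration} of $\M_\psi$ is a $C^1$ fibration over the circle, isotopic to the given one, all of whose fibers are minimal surfaces. The following problem is discussed in \cite{Has15,HW19,WW20}.

\begin{conj}\label{Q}
Does any closed hyperbolic three-manifold admit a minimal fibration?
\end{conj}

Anderson \cite{And83} conjectured that the answer is no. Hass, in work begun with Thurston \cite{Has15}, and Huang and Wang \cite{HW19} found the first fibrations that cannot be made minimal. Both arguments use a very short, twisted geodesic lying in a fiber, which least area surfaces cannot approach. Wolf and Wu \cite{WW20} excluded minimal foliations whose normal speed is a function of the principal curvatures.

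The tube arguments say nothing about a manifold that neither contains such a geodesic nor covers one that does. In particular they leave open whether there are infinitely many minimal fibrations of one genus with a common lower bound on the injectivity radius. This is the case we study.

\subsection{Main results}
If $\psi$ and $\psi'$ have conjugate nonzero powers, their cyclic covers are isometric, and one has a minimal fibration exactly when the other does. We call such classes \emph{equivalent}, and we always count monodromies up to equivalence.

\begin{Def}
The class $\psi$ acts complex linearly on $H^1(S;\g)$, where the coefficients are twisted by $\mathrm{Ad}\,\rho_\psi$. Let $\Delta_\psi\in\C[x]$ be the characteristic polynomial of this action. We say that $\Delta_\psi$ has a \textbf{real factor} if it is divisible by a nonconstant polynomial with real coefficients.
\end{Def}

The polynomial $\Delta_\psi$ has degree $6g-6$. It is the adjoint twisted Alexander polynomial of the fibration (compare \cite{DFJ12}), and it can be computed from the holonomy. It has a real factor exactly when its resultant with its complex conjugate vanishes.

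\begin{theorem}\label{main1}
Fix $g\ge2$ and $\ep>0$. The following holds for all but finitely many pseudo-Anosov classes $\psi$. If $\M_\psi$ has a minimal fibration in which at least one fiber has systole $\ge\ep$, then $\Delta_\psi$ has a real factor.
\end{theorem}

Fibers are incompressible, so we obtain:

\begin{cor}
Among the genus $g$ mapping tori that have no closed geodesic shorter than $\ep$ and whose polynomial has no real factor, only finitely many admit a minimal fibration.
\end{cor}

In Proposition \ref{generic} we show that, in every genus, almost all members of natural Dehn twist families have no real factor. Without any condition on $\Delta_\psi$ we still get a finiteness statement. Recall that all fibers of a minimal fibration have the same area.

\begin{theorem}\label{main2}
Fix $g\ge2$ and $\ep>0$. As we range over all genus $g$ minimal fibrations that have a fiber of systole $\ge\ep$, the area of the fibers takes only finitely many values.
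\end{theorem}

For one class of monodromies, present in every genus, both hypotheses of Theorem \ref{main1} can be removed.

\begin{theorem}\label{main3}
Let $F\subset\Mod(S)$ be a finite group such that the orbifold $S/F$ is a torus with one cone point or a sphere with four. Among all pseudo-Anosov classes $\psi$ normalizing $F$, only finitely many have a minimally fibered mapping torus.
\end{theorem}

These theorems do not settle Question \ref{Q}. The exceptional sets are not effective, and we cannot show that they are empty. We describe what remains in \S\ref{final}.

\subsection{Comments on the techniques}
We let the holonomy vary. The representations near $\rho_\psi$ for which the family of minimal fibers persists form a germ of a real analytic set. This germ is invariant under $\psi$. It contains no complex curve through $\rho_\psi$, because such a curve would consist of Kleinian groups and would contradict Sullivan's rigidity theorem.

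If infinitely many minimal fibrations accumulate, all but finitely many of them lie on positive dimensional strata of one analytic set. The tangent space to such a stratum is an invariant real subspace that is not complex. This produces the real factor.

The use of analyticity to continue a family of minimal surfaces goes back to Anderson \cite{And83}. The space of equivariant minimal immersions was studied by Uhlenbeck \cite{Uhl83} and Taubes \cite{Tau04}, and the action of $\psi$ near $\rho_\psi$ by McMullen \cite{McM96}. That smooth invariant curves force real multipliers is a classical theme in complex dynamics; see \cite{EvS11}.

\subsection{Outline of the paper}
Background is collected in \S2. In \S3 we construct the analytic germ and show that it contains no complex curve. The main theorems are proved in \S4. The appendix treats the condition on $\Delta_\psi$ and gives examples.

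\section{Tool Box}

\subsection{Kleinian surface groups}
Let $\X$ be the space of conjugacy classes of nonelementary representations $\pi_1(S)\to\PSL(2,\C)$. It is a complex manifold of dimension $6g-6$, with tangent space $H^1(S;\g)$ and a holomorphic symplectic form \cite{Gol84,Kap01}. Locally we represent its points by representations depending holomorphically on the point.

The group $\Mod(S)$ acts on $\X$ by symplectic biholomorphisms. The class $\psi$ fixes $\rho_\psi$, and $\Delta_\psi$ is the characteristic polynomial of $d\psi$ there. We use the following standard facts.

\begin{enumerate}
\item[(K1)] The stabilizer of $\rho_\psi$ in $\Mod(S)$ contains $\langle\psi\rangle$ with finite index. Indeed, the normalizer of $\rho_\psi(\pi_1S)$ is discrete and contains the lattice $\pi_1\M_\psi$. Hence inequivalent classes have holonomies in different $\Mod(S)$-orbits.
\item[(K2)] The number $1$ is not an eigenvalue of $d\psi$ at $\rho_\psi$. This follows from the Wang sequence and the vanishing $H^1(\M_\psi;\g)=0$ \cite{Wei62}.
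\item[(K3)] The discrete faithful representations form a closed subset of $\X$ \cite{Chu68}. A holomorphic family of them over the disk consists of quasiconformally conjugate groups \cite{Sul85}.
\item[(K4)] If a finitely generated Kleinian group has limit set $\widehat\C$, then every quasiconformal conjugacy from it to another Kleinian group is M\"obius \cite{Sul81}.
\item[(K5)] On the set of doubly degenerate representations without parabolics, the pair of ending laminations is an injective and continuous function \cite{BCM12,LS09}. Here ending laminations carry the quotient topology from projective measured laminations.
\end{enumerate}

\subsection{Equivariant minimal immersions}
We consider immersions $\iota:\widetilde S\to\H^3$ that are equivariant under a representation, called their holonomy. We identify immersions that differ by an orientation preserving isometry of $\H^3$ or by a diffeomorphism of $S$ isotopic to the identity, and we use the $C^\infty$ topology. The induced metric $h$ and the second fundamental form $A$ descend to $S$. The unit normal is denoted by $\nu$.

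A minimal $\iota$ has nonelementary holonomy. If the holonomy fixed a point at infinity, the differential of the Busemann function $b$ would descend to $S$ and satisfy $\Delta b=2-|\nabla b|^2>0$. If it preserved a point or a geodesic, the hyperbolic cosine of the distance to that set would be strictly subharmonic on $S$. Both are impossible on a closed surface.

Call a minimal $\iota$ \textbf{marginally stable} if there is a function $f>0$ on $S$ with
\[
Lf:=-\Delta f+(2-|A|^2)f=0 .
\]
Then $f$ spans $\ker L$, and $\widetilde S$ is a complete stable minimal surface. Schoen's curvature estimate \cite{Sch83}, the Harnack inequality and elliptic regularity give universal bounds
\begin{equation}\label{bounds}
|\nabla^kA|\le C_k,\qquad |\nabla^kf|\le C_kf\qquad(k\ge0).
\end{equation}
The curvature of $h$ is $-1-|A|^2/2$, so
\begin{equation}\label{GB}
\Area(h)=4\pi(g-1)-\tfrac12\int_S|A|^2 .
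\end{equation}
By the maximum principle, the hyperbolic metric $\hat h$ conformal to $h$ satisfies
\begin{equation}\label{conf}
C^{-1}\hat h\le h\le\hat h
\end{equation}
with $C$ universal. In particular there is a universal $\ep_0>0$ such that simple closed curves of $h$-length less than $\ep_0$ have disjoint representatives. At most $3g-3$ essential isotopy classes are that short.

\begin{lem}\label{compact}
Let $\iota_n$ be marginally stable with systole $\ge\ep$. After applying mapping classes, a subsequence converges to a marginally stable immersion.
\end{lem}

\begin{proof}
The metrics $h_n$ have bounded area, injectivity radius $\ge\ep/2$, and curvature bounded with all derivatives. By \eqref{bounds}, after pulling back by orientation preserving diffeomorphisms, a subsequence of $(h_n,A_n,f_n/\max f_n)$ converges smoothly. The limit of the Jacobi fields is positive. An immersion is determined up to isometry by $(h,A)$ and depends continuously on this pair.
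\end{proof}

\subsection{Subanalytic sets}\label{sub}
By \emph{subanalytic} we mean globally subanalytic; see \cite{vdDM96}. This class is closed under first order definitions. It contains the restriction to a ball of any function that is real analytic near the closed ball.

A subanalytic set has finitely many path components. A subanalytic $C^1$ function on a subanalytic $C^1$ manifold has finitely many critical values.

Let $X\subset\C^N$. Call $p\in X$ \emph{good} if, near $p$, the set $X$ is a $C^1$ submanifold of positive dimension and one of the following holds:
\begin{enumerate}
\item[(a)] $T_pX$ is not a complex subspace;
\item[(b)] $X$ is a complex submanifold near $p$.
\end{enumerate}
Let $X'$ be the set of points of $X$ that are not good. The germ of $X'$ at a point depends only on the germ of $X$, and the operation commutes with biholomorphisms.

\begin{lem}\label{strata}
If $X$ is subanalytic and $\dim X>0$, then $X'$ is subanalytic and $\dim X'<\dim X$.
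\end{lem}

\begin{proof}
Let $X^\circ$ be the set of points near which $X$ is a $C^1$ submanifold of positive dimension. It is subanalytic, and $\dim(X\setminus X^\circ)<\dim X$ by cell decomposition.

Let $E\subset X^\circ$ be the relatively closed subanalytic set where the tangent space is complex. Near an interior point of $E$, the set $X$ is the graph of a $C^1$ solution of the Cauchy--Riemann equations, so it is a complex submanifold. Thus $X'\cap X^\circ$ is the boundary of $E$ in $X^\circ$. This boundary is subanalytic and nowhere dense in $X^\circ$, so it has smaller dimension.
\end{proof}

\section{Families of minimal surfaces and their holonomy}

\subsection{The analytic germ}

\begin{lem}\label{model}
Let $\iota$ be marginally stable with holonomy $\rho_0$. There are a coordinate ball $U\ni\rho_0$ in $\X$, an interval $I\ni0$, and a smooth family of $\rho$-equivariant immersions $\iota_{\rho,t}$, $(\rho,t)\in U\times I$, with $\iota_{\rho_0,0}=\iota$ and the following properties.
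\begin{enumerate}
\item Each $\iota_{\rho,t}$ has constant mean curvature $c(\rho,t)$. The function $c$ and the area are real analytic near the closure of $U\times I$.
\item The normal component of $\partial_t\iota_{\rho,t}$ is positive.
\item An equivariant minimal immersion sufficiently close to some $\iota_{\rho,t}$ equals $\iota_{\rho',t'}$ with $(\rho',t')$ close to $(\rho,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the hyperboloid model $\H^3\subset\R^{3,1}$. Choose $\chi\in C_c^\infty(\widetilde S)$ whose translates under $\pi_1(S)$ sum to $1$, and put
\begin{equation}\label{average}
Y_\rho(x)=\sum_\gamma\chi(\gamma^{-1}x)\,\rho(\gamma)\,\iota(\gamma^{-1}x),\qquad
N_\rho(x)=\sum_\gamma\chi(\gamma^{-1}x)\,\rho(\gamma)\,\nu(\gamma^{-1}x).
\end{equation}
These maps are $\rho$-equivariant and analytic in $\rho$. At $\rho_0$ they equal $\iota$ and $\nu$.

For $\rho$ near $\rho_0$, project $Y_\rho(x)+rN_\rho(x)$ radially to $\H^3$. This is the developing map of a hyperbolic metric on a collar $S\times(-r_0,r_0)$. Let $H(\rho,u)\in C^\alpha(S)$ be the mean curvature of the graph $r=u(x)$, for small $u\in C^{2,\alpha}(S)$. It is an analytic expression in the $2$-jets of $Y_\rho$, $N_\rho$ and $u$, so $H$ is an analytic map of Banach spaces. So is the area of the graph.

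We solve
\[
H(\rho,u)=c,\qquad\int_Suf=t
\]
for $(u,c)\in C^{2,\alpha}(S)\times\R$. At $(\rho_0,0,0)$ the linearization is
\[
(v,b)\longmapsto\Big(\tfrac12Lv-b,\ \int_Svf\Big),
\]
which is Fredholm of index zero. If $(v,b)$ lies in its kernel, pairing the first component with $f$ gives $b=0$. Then $v$ is a multiple of $f$, and so $v=0$. The analytic implicit function theorem now gives locally unique solutions $u(\rho,t)$, $c(\rho,t)$, and proves (1). Elliptic regularity makes the family smooth.

At $(\rho_0,0)$ we have $\partial_tu=f/\int f^2>0$, which gives (2) after shrinking $U$ and $I$. Finally, an equivariant immersion close to a graph is again a graph in the collar. Local uniqueness gives (3).
\end{proof}

With this notation, put
\begin{equation}\label{Zdef}
Z=\Big\{\rho\in U:\int_Ic(\rho,t)^2\,dt=0\Big\},\qquad a(\rho)=\Area(\iota_{\rho,0}).
\end{equation}
The set $Z$ is the zero set of one analytic function. Both $Z$ and $a$ are subanalytic.

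\begin{Def}
A minimal immersion \textbf{slides} if it belongs to a $C^1$ family of minimal immersions that have the same holonomy and nowhere vanishing normal velocity.
\end{Def}

Write nearby members of such a family as graphs. Elliptic regularity shows that the family is continuous in $C^\infty$ and that the normal velocity is a Jacobi field. So a sliding immersion is marginally stable. The area is constant along the family. The fibers of a minimal fibration slide.

\begin{lem}\label{germ}
In Lemma \ref{model}, the immersion $\iota_{\rho,t}$ is minimal and slides if and only if $\rho\in Z$. In that case the germ of $(Z,a|_Z)$ at $\rho$ depends only on the immersion $\iota_{\rho,t}$, and not on the local model containing it.
\end{lem}

\begin{proof}
If $\rho\in Z$, then $t\mapsto\iota_{\rho,t}$ is a sliding family.

Conversely, suppose that $\iota_{\rho,t}$ slides. The nearby members of its family are graphs $u_s$ with $\partial_su_s$ nowhere zero. By (3) they belong to the model, and their parameters $\int u_sf$ fill an interval. So $c(\rho,\cdot)$ vanishes on an interval. Being analytic, it vanishes identically.

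Now let $\mathcal N$ be a small neighborhood of $\iota_{\rho,t}$. By (3) and the first assertion, every sliding immersion in $\mathcal N$ has its holonomy $\rho'$ in $Z$, and its area is $a(\rho')$. In the other direction, every $\rho'\in Z$ close to $\rho$ is the holonomy of the sliding immersion $\iota_{\rho',t}\in\mathcal N$. So near $\rho$, the set $Z$ consists of the holonomies of sliding immersions in $\mathcal N$, and $a$ is their area. This description does not involve the model.
\end{proof}

We write $\Z(\jmath)$ for this germ, together with its area function, at a sliding immersion $\jmath$.

\begin{cor}\label{invariant}
If $\M_\psi$ has a minimal fibration, then all fibers in $\M_\infty$ determine the same germ at $\rho_\psi$. This germ and its area function are invariant under $\psi$.
\end{cor}

\begin{proof}
Let $\jmath_s$, $s\in\R$, be the fibers in $\M_\infty$. By Lemma \ref{germ}, the germ $\Z(\jmath_s)$ is locally constant in $s$, hence constant. The germ is natural under changes of marking, and $\jmath_{s+1}$ is $\jmath_s$ with its marking changed by $\psi^{\pm1}$.
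\end{proof}

\subsection{Continuation}
Let $\iota$ slide. By Lemma \ref{model} the family through $\iota$ is locally unique and smooth. Parametrize it so that $\partial_t\iota_t=f\nu$, with $f>0$ and $\int_Sf=1$. It then extends to a maximal interval $(t_-,t_+)$. The family is the developing map of the hyperbolic metric
\begin{equation}\label{metric}
f^2dt^2+h_t\quad\text{on } S\times(t_-,t_+),
\end{equation}
and $\partial_th_t=\pm2fA$.

\begin{pro}\label{complete}
Let $\iota$ slide and have holonomy $\rho$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\rho(\gamma)$ has positive translation length for every essential simple closed curve $\gamma$;
\item[(ii)] the systoles of the metrics $h_t$ are bounded below.
\end{enumerate}
Then the metric \eqref{metric} is complete. In particular $\rho$ is discrete and faithful, and the family foliates $\H^3/\rho(\pi_1S)$.
\end{pro}

\begin{proof}
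We begin with a local estimate. For each $R>0$ there is $\eta(R)>0$ with the following property. If $|\int_{t_0}^{t_1}f(x,t)\,dt|\le\eta(R)$, then on the $h_{t_0}$-ball of radius $R$ about $x$, and for $t$ between $t_0$ and $t_1$,
\begin{equation}\label{box}
\tfrac14h_{t_0}\le h_t\le4h_{t_0},\qquad e^{-2C_1R}\le\frac{f(\cdot,t)}{f(x,t)}\le e^{2C_1R}.
\end{equation}
Indeed, as long as the first pair of inequalities holds, the ball lies within $h_t$-distance $2R$ of $x$. The second pair then follows from \eqref{bounds}. Consequently $|\partial_th_t|\le2C_0e^{2C_1R}f(x,t)\,h_t$ on the ball. So it suffices to choose $\eta$ with $2C_0e^{2C_1R}\eta<\log4$.

\smallskip
\emph{Step 1: every line $\{x\}\times(t_-,t_+)$ has infinite length in both directions.}

Suppose that $\int^{t_+}f(x,t)\,dt<\infty$. For each $R$ there is then a time $t(R)$ such that \eqref{box} holds whenever $t(R)\le t_0\le t<t_+$.

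We claim that there is $\delta>0$ such that, for every $R$ and every $t\ge t(R+1)$, all essential loops based in the $h_t$-ball $B(x,R)$ have length at least $\delta$. Under (ii) this is clear.

Suppose that it fails under (i). A shortest essential loop at a point is simple. So there are essential simple loops $\gamma_j$, each of length less than $1/j$ at some time. By \eqref{box}, the loop $\gamma_j$ has length less than $2/j$ at all later times. The translation length of $\rho(\gamma_j)$ is positive and less than $1/j$, so the $\gamma_j$ represent infinitely many isotopy classes. At a late enough time, more than $3g-2$ distinct classes therefore have length less than $\ep_0$. This is impossible, and the claim follows.

If $B(x,R)\ne S$, the claim gives $\lfloor R/\delta\rfloor$ disjoint embedded disks of radius $\delta/2$. Each has area at least $\pi\delta^2/4$. For large $R$ this contradicts \eqref{GB}. Hence \eqref{box} holds on all of $S$ for some $R$ and all $t$ near $t_+$.

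By \eqref{bounds}, all derivatives of $f$ and of $fA$ are now bounded by multiples of the integrable function $f(x,t)$. So $t_+<\infty$, and $\iota_t$ converges smoothly as $t\to t_+$ to a marginally stable $\rho$-equivariant immersion. Apply Lemma \ref{model} to the limit. The nearby immersions $\iota_t$ slide, so $\rho\in Z$ by Lemma \ref{germ}. The family therefore continues past $t_+$, which contradicts maximality. The same argument applies at $t_-$.

\smallskip
\emph{Step 2: completeness.}

Given $(x,t_0)$, Step 1 provides $t_1<t_0<t_2$ such that both segments $\{x\}\times[t_1,t_0]$ and $\{x\}\times[t_0,t_2]$ have length $\eta(1)$. Consider the product of $[t_1,t_2]$ with the closed unit $h_{t_0}$-ball about $x$. By \eqref{box}, a path starting at $(x,t_0)$ needs length at least $\min\{\frac12,e^{-2C_1}\eta(1)\}$ to leave this compact set. The bound does not depend on the point, so the metric is complete.
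\end{proof}

\subsection{Absence of complex curves}

\begin{pro}\label{nocurve}
Let $Z$ be as in \eqref{Zdef}. Let $\phi:\mathbb D\to\X$ be holomorphic with image in $Z$, and suppose that $\phi(0)=\rho_\psi$ for some pseudo-Anosov class $\psi$. Then $\phi$ is constant.
\end{pro}

\begin{proof}
For each essential simple closed curve $\gamma$, the function $s\mapsto\operatorname{tr}^2\phi(s)(\gamma)$ is holomorphic. Its value at $0$ is not in $[0,4]$, because $\M_\psi$ is closed. So the preimage of $[0,4]$ is nowhere dense.

By Baire's theorem, hypothesis (i) of Proposition \ref{complete} holds for a dense set of $s$. Every point of $Z$ is the holonomy of a sliding immersion, so $\phi(s)$ is discrete and faithful for those $s$. By (K3) this holds for all $s$, and the groups are quasiconformally conjugate. The limit set of $\rho_\psi(\pi_1S)$ is $\widehat\C$, since this group is an infinite normal subgroup of a lattice. By (K4), $\phi$ is constant.
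\end{proof}

\section{Applications}

\subsection{Sequences of minimal fibrations}\label{seq}
The three proofs start in the same way. Let $\M_{\psi_n}$ be minimally fibered, and let $\iota_n$ be a fiber of systole $\ge\ep$.

By Lemma \ref{compact}, after conjugating the $\psi_n$ and passing to a subsequence, $\iota_n$ converges to a marginally stable immersion $\iota$. Let $U$, $Z$ and $a$ come from the local model at $\iota$, and write $\rho_n=\rho_{\psi_n}$. For large $n$, the immersion $\iota_n$ belongs to this model and slides. Lemma \ref{germ} and Corollary \ref{invariant} give:
\begin{equation}\label{key}
\text{$\rho_n\in Z$, and $\psi_n$ preserves the germ of $(Z,a|_Z)$ at $\rho_n$.}
\end{equation}
Define $X_0=Z$ and $X_{j+1}=X_j'$, as in \S\ref{sub}. By Lemma \ref{strata}, the set $X_m$ is finite for $m=12g-12$. The operation $X\mapsto X'$ is local and commutes with biholomorphisms. So $\psi_n$ preserves the germ at $\rho_n$ of every $X_j$.

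If $\rho_n\notin X_m$, then $\rho_n$ is a good point of some $X_j$. In that case
\[
T_n:=T_{\rho_n}X_j\subset H^1(S;\g)
\]
is a nonzero real subspace invariant under $d\psi_n$.

\subsection{Proof of Theorem \ref{main1}}
Suppose that the theorem fails. Then there is a sequence as in \S\ref{seq} in which the $\psi_n$ are pairwise inequivalent and no $\Delta_{\psi_n}$ has a real factor. By (K1) the $\rho_n$ are distinct, so $\rho_n\notin X_m$ for large $n$. Fix such an $n$, and let $\rho_n$ be a good point of $X_j$.

By Proposition \ref{nocurve}, the set $X_j\subset Z$ is not a complex submanifold of positive dimension near $\rho_n$. By the definition of a good point, $T=T_n$ is therefore not a complex subspace.

Put $T_0=T\cap\sqrt{-1}\,T$. Both $T_0$ and $T+\sqrt{-1}\,T$ are complex subspaces invariant under $d\psi_n$. There is an equivariant isomorphism
\[
(T+\sqrt{-1}\,T)/T_0\ \cong\ (T/T_0)\otimes_\R\C ,
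\]
and $T/T_0\ne0$. The characteristic polynomial of $d\psi_n$ on this subquotient is nonconstant, has real coefficients, and divides $\Delta_{\psi_n}$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{main2}}
Suppose that there is a sequence as in \S\ref{seq} whose fiber areas $a(\rho_n)$ are pairwise distinct. For large $n$ we have $\rho_n\notin X_m$, so $\rho_n$ lies in one of the finitely many subanalytic $C^1$ manifolds $X_j\setminus X_{j+1}$. (We split each of them according to dimension.)

By \eqref{key}, the linear form $da|_{T_n}$ is invariant under $d\psi_n$. If it were nonzero, $1$ would be an eigenvalue of $d\psi_n$ on $T_n$, contrary to (K2). So $a(\rho_n)$ is a critical value of $a$ on $X_j\setminus X_{j+1}$. There are only finitely many such values, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{main3}}
Let $O=S/F$. We use three standard properties of these orbifolds, whose Teichm\"uller spaces have complex dimension one.
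\begin{enumerate}
\item[(O1)] A nonempty $F$-invariant multicurve on $S$ is a single $F$-orbit.
\item[(O2)] A degenerating sequence of hyperbolic structures on $O$ subconverges to a union of spheres, each with three cone points or cusps. These carry no nonzero integrable holomorphic quadratic differential.
\item[(O3)] The $F$-invariant projective measured laminations form a circle. Distinct points of this circle have distinct supports, and multicurves are dense in it.
\end{enumerate}
Call an immersion \emph{symmetric} if $F$ acts on $S$ preserving $h$ and $A$. Equivalently, the immersion is equivariant under the orbifold group $\pi_1(O)$.

Let $\X^F$ be the fixed set of $F$ in $\X$. It is a complex submanifold. Its points extend uniquely and holomorphically to representations of $\pi_1(O)$, because nonelementary groups have trivial centralizer.

Suppose that $\iota$ is symmetric and marginally stable. For $\rho\in\X^F$ we may sum over $\pi_1(O)$ in \eqref{average}. By uniqueness in the implicit function theorem, all the immersions $\iota_{\rho,t}$ are then symmetric. In particular the maximal family through a symmetric sliding immersion consists of symmetric immersions.

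\smallskip
\emph{Step 1: the holonomy of a symmetric sliding immersion is doubly degenerate and has no parabolics.}

By \eqref{GB}, the integral $\int_S|A|^2$ is constant along the maximal family. It is positive, since $\int_S(|A|^2-2)f=0$.

Suppose that the systole tends to $0$ along a sequence of members of the family. Write $A=\operatorname{Re}q$, where $q$ is an $F$-invariant holomorphic quadratic differential. By \eqref{bounds} and \eqref{conf}, the pointwise norm of $q$ with respect to $\hat h$ is uniformly bounded. Any limit of these differentials on the limiting cusped orbifolds is bounded, hence integrable, hence zero by (O2). Moreover, the $\delta$-thin part of $\hat h$ has area $O(\delta)$. So $\int_S|A|^2\to0$, a contradiction.

Thus Proposition \ref{complete}(ii) applies. The quotient manifold is foliated by closed minimal surfaces of bounded diameter, each carrying its fundamental group. By the Margulis lemma its injectivity radius is bounded below. Closed minimal surfaces lie in the convex core, so the convex core is the whole manifold. This proves Step 1.

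\smallskip
\emph{Step 2: if $\psi$ normalizes $F$, the fibers of a minimal fibration of $\M_\psi$ are symmetric, and one of them has systole $\ge\ep_0$.}

A power of $\psi$ commutes with $F$. By Mostow rigidity, $F$ acts on $\M_\infty$ by isometries that preserve the orientation and each end. Any connected closed minimal surface in $\M_\infty$ touches a highest fiber, and so equals that fiber by the maximum principle. Hence $F$ permutes the fibers and preserves their order. Being finite, it fixes each of them.

Suppose that every fiber has systole less than $\ep_0$. On each fiber, the simple closed curves shorter than $\ep_0$ form a nonempty $F$-invariant multicurve. By (O1) it is a single orbit. Since lengths vary continuously, this orbit is locally constant, so it is the same for all fibers. Then $\psi$ preserves a multicurve, which is impossible.

\smallskip
\emph{Step 3: conclusion.}

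Suppose that infinitely many inequivalent $\psi_n$ normalizing $F$ have minimal fibrations. By Step 2 we may apply \S\ref{seq} with $\ep=\ep_0$.

The changes of marking replace $F$ by conjugates $F_n$, which act isometrically on the convergent sequence $(h_n,A_n)$. Along a subsequence these actions converge, so $F_n$ is eventually a fixed subgroup of $\Mod(S)$. We again call it $F$. The limit $\iota$ is symmetric.

After shrinking $U$, the set $Z\cap\X^F$ is subanalytic and contains infinitely many of the distinct points $\rho_n$. So it contains a nonconstant path. Each point of this path is the holonomy of a symmetric sliding immersion. By Step 1 it is doubly degenerate, and its ending laminations are $F$-invariant.

By averaging, each of these laminations carries an $F$-invariant measure. By (O3) it determines a unique point of the circle. This point varies continuously along the path: by (K5), any limit of the invariant measures is an invariant measure on the limiting lamination. It avoids the dense set of multicurves, so it is constant. Both ending laminations are therefore constant. By (K5) the path is constant, a contradiction. \qed

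\subsection{Final remarks}\label{final}
\begin{enumerate}
\item Three cases of Question \ref{Q} remain in each genus. They are the finitely many exceptions for each $\ep$, the monodromies whose polynomial has a real factor, and sequences of fibrations in which the systole of every fiber tends to zero.
\item A real factor is present, for instance, when an orientation reversing isometry preserves the fibration. Theorems \ref{main2} and \ref{main3} still apply to such manifolds.
\item The topological argument in Step 3 does not extend to general surfaces. Leininger and Schleimer \cite{LS14} embed hyperbolic spaces quasiconvexly in the thick parts of Teichm\"uller spaces, and this gives paths of doubly degenerate groups of bounded geometry. To remove the condition on $\Delta_\psi$ by our method, one must exclude the invariant real strata found in \S\ref{seq}.
\end{enumerate}

\section{Appendix}

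\subsection{Real factors are exceptional}
Let $c_1,\dots,c_k$, with $k=3g-3$, be a pants decomposition of $S$, and let $T_i$ be the Dehn twist along $c_i$. Fix $\varphi\in\Mod(S)$ such that the complement $N$ of the $c_i$, placed in one fiber of the mapping torus of $\varphi$, is hyperbolic. By Thurston's hyperbolization theorem, this holds when the pants decomposition and its image under $\varphi$ are far apart in the curve graph. Put
\[
\psi_{\mathbf n}=T_1^{n_1}\cdots T_k^{n_k}\varphi .
\]

\begin{pro}\label{generic}
The proportion of $\mathbf n\in\{1,\dots,R\}^k$ for which $\psi_{\mathbf n}$ is pseudo-Anosov and $\Delta_{\psi_{\mathbf n}}$ has no real factor tends to $1$ as $R\to\infty$.
\end{pro}

These mapping tori contain short geodesics. The proposition is included to show that the algebraic hypothesis is typical, and it is not used elsewhere.

\begin{proof}
We use the hyperbolic Dehn surgery theorem \cite{Thu80,NZ85,Kap01}. Let $\Lc_i$ be the complex length of $c_i$ and put $u_i=\Lc_i^2$. Near the complete structure, $\mathbf u=(u_1,\dots,u_k)$ is a holomorphic coordinate on the characters of $N$, and $d\mathbf u$ is injective on $H^1(N;\g)$. Let $\rho(\mathbf u)\in\X$ be the restriction to a fiber disjoint from the $c_i$.

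Consider representations in which every $c_i$ is nearly parabolic. Regluing along each $c_i$ by $\exp(v_i\log\rho(c_i))$ defines a holomorphic action $\Theta_{\mathbf v}$ of $\C^k$ on them \cite{Gol86}. This action preserves $\mathbf u$. It has period $2\pi\sqrt{-1}/\Lc_i$ in $v_i$, and at integer vectors it equals the product of Dehn twists.

With the meridians suitably oriented, their holonomies give
\[
\rho(\mathbf u)=\Theta_{\mathbf v(\mathbf u)}\,\varphi\,\rho(\mathbf u).
\]
Here $\mathbf v$ is holomorphic and $\mathbf v(0)=\boldsymbol\tau$ is the vector of cusp shapes. So every entry of $\mathbf b=\operatorname{Im}\boldsymbol\tau$ is nonzero. When all $n_i$ are large, $\psi_{\mathbf n}$ is pseudo-Anosov and $\rho_{\psi_{\mathbf n}}=\rho(\mathbf u)$, where
\[
(n_i-v_i)\Lc_i=2\pi\sqrt{-1}.
\]

By periodicity, near the relevant point we have $\Theta_{\mathbf n}=\Theta_{\mathbf w}$, where $w_i=n_i-2\pi\sqrt{-1}/\Lc_i$ is a function of the representation. At that point $w_i=v_i$ and $dw_i=-(n_i-v_i)^3du_i/8\pi^2$. Therefore
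\begin{equation}\label{dpsi}
d\psi_{\mathbf n}=K-\frac1{8\pi^2}\,E\,\diag\big((n_i-v_i)^3\big)\,D .
\end{equation}
In this formula $K=d(\Theta_{\mathbf v}\circ\varphi)$ with $\mathbf v$ held fixed, $E:\C^k\to H^1(S;\g)$ is the infinitesimal action of $\Theta$, and $D=d\mathbf u\circ K$. All three are holomorphic in $\mathbf u$ near $0$.

We claim that $B=DE$ is invertible at $\mathbf u=0$. Each pair of pants has irreducible holonomy, so $E$ is injective by the Mayer--Vietoris sequence. Suppose that $\xi$ lies in the image of $E$ and that $D\xi=0$. Cut $N$ along the fiber containing the $c_i$. Then $\xi$ preserves to first order the boundary traces of every pair of pants at both ends of the resulting product. So it restricts to zero on all these pairs of pants. By Mayer--Vietoris it extends to a class in $H^1(N;\g)$. This class is killed by $d\mathbf u$, so $\xi=0$, which proves the claim.

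The polynomial $\det(x-\diag(\mathbf z)B)$ has degree at most one in each $z_i$. A repeated factor would thus depend on $x$ alone. Setting $\mathbf z=0$ shows that it would be a power of $x$, contradicting $\det B\ne0$. So, for $\mathbf y\in(0,1)^k$ outside a closed null set, the eigenvalues $\mu_1(\mathbf y),\dots,\mu_k(\mathbf y)$ of $\diag(y_i^3)B$ are simple and nonzero. Locally they are analytic in $\mathbf y$.

Write $\mathbf n=R\mathbf y$. Then $\mathbf u=O(R^{-2})$. By \eqref{dpsi}, the map $d\psi_{\mathbf n}$ has $k$ large eigenvalues
\[
\kappa_j=-\frac{R^3}{8\pi^2}\Big(\mu_j(\mathbf y)-R^{-1}\partial_{\boldsymbol\tau}\mu_j(\mathbf y)+O(R^{-2})\Big),
\qquad \partial_{\boldsymbol\tau}=\sum_i\tau_i\frac{\partial}{\partial y_i},
\]
and the error is locally uniform in $\mathbf y$. The other eigenvalues are the $\kappa_j^{-1}$, because $d\psi_{\mathbf n}$ is symplectic. A real factor therefore requires $\kappa_j=\bar\kappa_l$ for some $j$ and $l$.

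Work in a small ball of values of $\mathbf y$. If $\mu_j\not\equiv\bar\mu_l$ there, the leading terms differ outside a closed null set. If $\mu_j\equiv\bar\mu_l$, the next terms differ by $2\sqrt{-1}\,R^{-1}\partial_{\mathbf b}\mu_j$, up to sign. This function does not vanish identically. If it did, the polynomial
\[
s\longmapsto\det\Big(\mu_j(\mathbf y)-\diag\big((y_i+sb_i)^3\big)B\Big)
\]
would vanish for all small $s$. But its leading coefficient is $\pm\det B\prod_ib_i^3\ne0$.

Hence there is an open set of full measure in $(0,1)^k$ on whose compact subsets $\Delta_{\psi_{R\mathbf y}}$ has no real factor for large $R$. The proposition follows.
\end{proof}

\subsection{Examples for Theorem \ref{main3}}
For every $g\ge2$, the hyperelliptic curves
\[
y^2=(x^{g+1}-\lambda)(x^{g+1}-\lambda^{-1})
\]
carry a group $F$ of order $4(g+1)$. The quotient is a sphere with cone points of orders $2,2,2,g+1$. The normalizer of $F$ in $\Mod(S)$ is commensurable with $\mathrm{SL}(2,\mathbb Z)$, and its elements of hyperbolic type are pseudo-Anosov.

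Infinitely many inequivalent ones have axes in a fixed compact part of moduli space; take those whose fixed slopes have continued fraction coefficients below a fixed large bound. Their mapping tori have a common lower bound on the injectivity radius \cite{Min01,Raf05}. By Theorem \ref{main3}, all but finitely many of them admit no minimal fibration.

\end{document}
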